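\documentclass[a4paper,12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{notn}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\dd}{{\mathrm d}}
\newcommand{\pa}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\zbar}{{\bar z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\detp}{{\det}'}
\renewcommand{\phi}{\varphi}
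\DeclareMathOperator{\Gram}{Gram}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Wr}{Wr}

\begin{document}

\title[Jacobi determinants of harmonic $2$-spheres]{The Jacobi determinants of all harmonic $2$-spheres in compact symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate the zeta-regularized determinant of the Jacobi operator of every harmonic map from the $2$-sphere to a compact Lie group. The answer involves only a finite matrix read off from the extended solution, the Gram determinant of an explicit basis of Jacobi fields, and one integral of the energy density. We deduce it from a formula, valid for all harmonic maps of finite uniton number from a compact Riemann surface to a compact symmetric space, which expresses the determinant through two holomorphic analytic torsions. As a consequence, the one-loop measure of the principal chiral model factorizes holomorphically.
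\end{abstract}

\maketitle

\section*{Introduction}

In \cite{Uhl}, K.\ Uhlenbeck proved that every harmonic map from the $2$-sphere to $\U(n)$ is a finite product of unitons, and in \cite{FSW}, M.~J.\ Ferreira, B.~A.\ Sim\~oes and J.~C.\ Wood wrote all these products down in terms of rational functions. Harmonic $2$-spheres in Lie groups and symmetric spaces are the classical solutions of two-dimensional sigma models. The contribution of such a solution to the semiclassical expansion is governed by three invariants of its Jacobi operator: the index, the kernel and the determinant.

Much is now known about the first two. After estimates for spherical targets by M.\ Karpukhin \cite{Kar} and by G.\ Ball and J.\ Madnick \cite{BaMa}, among others, Q.\ Chen, S.\ Huang and X.\ Xu \cite{CHX} found exact formulae for the index and nullity of all harmonic maps of finite uniton number into symmetric spaces of compact type.

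The determinant depends on the whole spectrum. It was computed in 1979 for \emph{holomorphic} maps into complex projective spaces by V.~A.\ Fateev, I.~V.\ Frolov and A.~S.\ Schwarz \cite{FFS} and by B.\ Berg and M.\ L\"uscher \cite{BeLu}. In that case the Jacobi operator is a Dolbeault Laplacian, and so comes under the later theory of D.\ Quillen \cite{Qui}. For other harmonic maps it is not of that form, and it usually has negative eigenvalues. This is the situation for the unitons of the principal chiral model, whose role in the quantum theory is discussed in \cite{CDU}. We know of no earlier evaluation for such maps, apart from examples symmetric enough for the spectrum to be listed.

We evaluate the determinant for \emph{all} harmonic $2$-spheres in \emph{all} compact symmetric spaces, with no genericity assumption and no undetermined constant. For a Lie group the answer is the algebraic formula of Theorem \ref{thm:main}. For a symmetric space, and for maps of finite uniton number from a surface of any genus, it is a quotient of two Ray--Singer torsions times finite determinants, see Theorems \ref{thm:pair} and \ref{thm:sym}. On the sphere these torsions are explicit integrals.

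In Section \ref{sec:pairs} we show that, up to an operator of finite rank, the Jacobi operator is a Schur complement in a Dolbeault Laplacian. The identity of quadratic forms behind this, the period form, and the completion of the square all appear in \cite{CHX}, where they are used to count non-positive eigenvalues; a related identity is in \cite{BaMa}. Our contribution in that section is to follow the regularized determinant through the reduction. It is not multiplicative, but the defect turns out to be topological.

In Section \ref{sec:spheres} we apply this to G.\ Segal's Grassmannian model \cite{Seg}. For a Lie group, multiplication by the loop parameter makes the two torsions cancel up to an elementary factor.

In Section \ref{sec:measure} we deduce that, apart from this factor, the one-loop measure on harmonic spheres in a Lie group is the modulus of a holomorphic form. This is an analogue of the theorem of A.~A.\ Belavin and V.~G.\ Knizhnik \cite{BeKn} on the string measure. We finish with a closed formula for the determinant of $\Delta-|\dd X|^2$, where $X$ is a rational map.

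\section{Explicit formulae for determinants}\label{sec:formulae}

Let $M$ be a compact connected Riemann surface with a conformal metric $\rho^2|\dd z|^2$, area element $\dd v$, canonical bundle $K$ and Laplacian $\Delta\ge0$. We always give $S^2=\C\cup\{\infty\}$ the metric of curvature one, $\rho=2/(1+|z|^2)$. For a self-adjoint elliptic operator $L$ which is bounded below, with eigenvalues $\mu$, put
$$
\zeta_L(s)=\sum_{\mu\ne0}|\mu|^{-s},\qquad \detp L=\exp\bigl(-\zeta_L'(0)\bigr).
$$
We omit the prime if $L$ is invertible. We write $\Gram$ for the determinant of the matrix of $L^2$ inner products of a list of sections, and $\det(v/u)$ for the determinant of a basis $v$ with respect to a basis $u$. With $\zeta$ the Riemann zeta function, put
$$
\tau_0=\frac{\detp\Delta_{S^2}}{4\pi}=\frac{e^{1/2-4\zeta'(-1)}}{4\pi}\,.
$$

Give $\U(n)$ the metric $|X|^2=\tr X^*X$. For a harmonic map $\phi:M\to\U(n)$, set $A=\frac12\phi^{-1}\dd\phi$ and $D=\dd+A$, and define a self-adjoint operator $L_\phi$ on $\C^n$-valued functions by
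\begin{equation}\label{Lphi}
(L_\phi\xi,\xi)=\int_M\bigl(|D\xi|^2-|A\xi|^2\bigr)\,\dd v .
\end{equation}
Suppose that $f$ is a harmonic map into a compact Lie group $G$ with a bi-invariant metric. By the second variation formula, \emph{the complexified Jacobi operator $J_f$ is $L_\phi$, where $\phi=\Ad f:M\to\U(\g^\C)$}. For Lie groups it is therefore enough to treat $L_\phi$.

Let $\HH_+=\C^n[\la]\subset\HH=\C^n[\la,\la^{-1}]$, with the inner product of $L^2(S^1,\C^n)$ for the measure of mass one. A \emph{polynomial extended solution} for $\phi$ is a matrix polynomial $\Phi$ in $\la$, depending smoothly on a point of $M$, which is unitary for $|\la|=1$, equals $I$ for $\la=1$, and satisfies
\begin{equation}\label{ext}
\pa_z\Phi=(1-\la^{-1})\Phi A_z\,,\qquad \pa_\zbar\Phi=(1-\la)\Phi A_\zbar\,.
\end{equation}
If one exists, $\phi$ is \emph{of finite uniton number}; this is always so when $M=S^2$ \cite{Uhl}. By \eqref{ext}, the sections of $W=\Phi\HH_+$ are preserved by $\pa_\zbar$ and by $\la\pa_z$. In particular $\QQ=\HH_+/W$ is a holomorphic bundle of finite rank.

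Now let $M=S^2$. Let $V$ be the space of holomorphic sections of $\QQ$ which vanish at $\infty$, and define
$$
\ga:V\to V,\qquad \ga u=\la\,\pa_zu .
$$
For $w\in\C$ and $b\in W_w$, the class $[b]$ of the constant vector $b$ is a holomorphic section of $\QQ$ vanishing at $w$, so that $[b]/(z-w)\in V$. For $u\in V$ and $\ell\in V^*$ we define $\C^n$-valued functions $\xi_u$ and $\eta_\ell$ by
\begin{equation}\label{fields}
\begin{aligned}
\xi_u&=\text{the coefficient of $\la^{-1}$ in }\Phi^{-1}u,\\
\langle a,\eta_\ell(w)\rangle&=\frac1{4\pi}\,\ell\Bigl(\frac{[\Phi(w)a]}{z-w}\Bigr)\qquad(a\in\C^n).
\end{aligned}
\end{equation}
Let $c_1,\dots,c_n$ be the standard basis of $\C^n$, regarded as constant functions.

\begin{thm}\label{thm:main}
Let $\phi:S^2\to\U(n)$ be any harmonic map. Write its energy $\frac12\int|\dd\phi|^2\dd v$ as $8\pi k$, and put
$$
\mathcal A(\phi)=\frac1{8\pi}\int_{S^2}|\dd\phi|^2\log(1+|z|^2)\,\dd v .
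$$
Then $\dim V=k$. Let $u_1,\dots,u_k$ be a basis of\/ $V$ such that $u_1,\dots,u_\kappa$ is a basis of\/ $\ker\ga$. Let $v_1,\dots,v_k$ be a basis of\/ $V$ with $v_j=\ga u_j$ for $j>\kappa$, and let $\ell_1,\dots,\ell_k$ be the basis dual to $v$. Then
$$
\mathcal B=(c_1,\dots,c_n,\ \xi_{u_1},\dots,\xi_{u_\kappa},\ \eta_{\ell_1},\dots,\eta_{\ell_\kappa})
$$
is a basis of\/ $\ker L_\phi$, and
\begin{equation}\label{main}
\detp L_\phi=\tau_0^{\,n}\;e^{\,k+\mathcal A(\phi)}\;|\det(v/u)|^2\;\Gram\mathcal B .
\end{equation}
\end{thm}

\begin{rem}
(i) The factor $\det(v/u)$ is the determinant of $\ga$ with its kernel and cokernel removed.

(ii) Both $\Phi$ and $W$ are given in terms of free rational functions in \cite[Theorems 1.1 and 4.3]{FSW}. From them, $\ga$ and $\mathcal B$ are found by linear algebra, and no differential equation has to be solved. That $k$ is an integer is due to G.\ Valli \cite{Val}.
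\end{rem}

\begin{exm}(\emph{The simplest uniton})
Let $\phi=\pi_\alpha-\pi_\alpha^\perp$, where $\pi_\alpha$ is the projection of $\C^2$ onto the line spanned by $(1,z)$. Then $k=\kappa=1$ and $\mathcal A(\phi)=2$. With $u_1=v_1=[c_2]$ we find $\xi_{u_1}=\pi_\alpha^\perp c_2$ and $\eta_{\ell_1}=-\pi_\alpha c_1/4\pi$, so that $\Gram\mathcal B=\pi^2$. Formula \eqref{main} gives $e^{4-8\zeta'(-1)}/16$. The eigenvalues here are $l(l+2)$ with multiplicity $4(l+1)$, and \eqref{zeta-a} below gives the same number.
\end{exm}

\begin{exm}(\emph{Rational maps})\label{exm:rational}
Let $X:S^2\to S^2\subset\mathbb R^3$ be given by a rational function $p/q$ of degree $d\ge1$ in lowest terms. The operator $\Delta-|\dd X|^2$ is the normal part of the Jacobi operator of $X$ as a map into $S^3=\mathrm{SU}(2)$.

Let $\Res$ be the resultant of $p$ and $q$, regarded as forms of degree $d$, and let $\Wr(p,q)=pq'-p'q$. In the space of pairs of polynomials of degree at most $d$, complete $(0,p)$, $(q,0)$, $(p,-q)$ by vectors $t_1,\dots,t_{2d-1}$ to a basis of determinant $1$. Let $\Jac$ be the determinant of the polynomials $\dd\Wr_{(p,q)}(t_j)$, which have degree at most $2d-2$. (Both determinants are taken with respect to the monomials.) We show in \S\ref{sec:measure}B that, if $\Jac\neq0$,
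\begin{multline}\label{rational}
\frac{\detp(\Delta-|\dd X|^2)}{\detp\Delta}
=\Bigl|\frac{\Jac}{\Res}\Bigr|^2\det\Bigl(\frac1{4\pi}\int X_iX_j\,\dd v\Bigr)\\
\times\exp\Bigl(\frac1\pi\int\log(|p|^2+|q|^2)\,\dd v\Bigr).
\end{multline}
For $p=z$, $q=1$ this gives $\detp(\Delta-2)=e^{9/2-4\zeta'(-1)}/27$, again in agreement with \eqref{zeta-a}.
\end{exm}

We turn to the general statement. By a \emph{pair} we mean holomorphic subbundles $F\subset Z$ of $M\times\C^N$ such that $\pa_z\Ga(F)\subset\Ga(Z)$ and $Z$ is \emph{full}, i.e., its fibres span $\C^N$. Apart from fullness, these are the $\pa'$-pairs of S.\ Erdem and J.~C.\ Wood \cite{ErWo}. Put $E=F^\perp\cap Z$, and define a self-adjoint operator $L_E$ on $\Ga(E)$ by
\begin{equation}\label{LE}
(L_Ex,x)=\int_M\bigl(|\pi_E\dd x|^2-|\pi_E^\perp\dd x|^2\bigr)\,\dd v ,
\end{equation}
where $\pi_E$ denotes orthogonal projection onto $E$.

\begin{notn}\label{notn}
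(i) On vector-valued forms of type $(1,0)$ we use twice the usual $L^2$ product: $(a\,\dd z,b\,\dd z)=4\int\langle a,b\rangle\,\dd^2z$, where $\dd^2z$ is Lebesgue measure. We do the same for type $(0,1)$. Thus $\pa^*\pa=\db^*\db=\Delta$ on functions.

(ii) For a Hermitian holomorphic bundle $\EE$ and a basis $s$ of $H^0(\EE)$, put $\square_\EE=\db^*\db$ and
$$
\tau(\EE;s)=\detp\square_\EE\,/\Gram s .
$$
This is the holomorphic torsion of \cite{RaSi}, normalized by $s$.

(iii) We identify the holomorphic bundles $\PP=\C^N/F$ and $\QQ=\C^N/Z$ with $F^\perp$ and $Z^\perp$, so that $\PP=E\oplus\QQ$ as Hermitian bundles. The operator $\delta=\pi_\QQ\pa:\Ga(\PP)\to\Om^{1,0}(\QQ)$ is induced by $\pa$ on the quotients, so it maps $V_1=H^0(\PP)$ to $V_0=H^0(\QQ\otimes K)$. Its restriction to $E$ is a bundle map $\theta$. We let $\Pi$ be the orthogonal projection of $\Om^{1,0}(\QQ)$ onto $V_0$, and put $C=\Pi\theta:\Ga(E)\to V_0$.

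(iv) Let $U$ be the orthogonal complement of $\delta V_1$ in $V_0$. By Lemma \ref{lem:period}, for each $w\in U$ there is a unique $w^\sharp\in\db_\PP\Ga(\PP)$ such that the $\C^N$-valued form $w+w^\sharp$ is closed. The \emph{period form} (cf.\ \cite{CHX}) is the Hermitian form on $U$ given by
$$
P(w,w)=\|w\|^2-\|w^\sharp\|^2=2i\sum_{j=1}^N\int_M(w+w^\sharp)_j\wedge\overline{(w+w^\sharp)_j}\,.
$$
The right-hand side depends only on the periods of $w+w^\sharp$. In particular, $P=0$ when $M=S^2$.
\end{notn}

\begin{thm}\label{thm:pair}
For any pair on $M$ there is an exact sequence
\begin{equation}\label{exact}
0\longrightarrow\ker\delta|_{V_1}\xrightarrow{\ \pi_E\ }\ker L_E\xrightarrow{\ C\ }\ker P\longrightarrow0 .
\end{equation}
Choose a basis $s=(s_1,\dots,s_{a+r})$ of\/ $V_1$ whose first $a$ members span $\ker\delta|_{V_1}$, and a basis $w_1,\dots,w_l$ of\/ $U$ whose first $b$ members span $\ker P$. Choose $v_i\in V_0$ with $(v_i,w_j)=\delta_{ij}$, and let $v$ be the basis $(v_1,\dots,v_l,\delta s_{a+1},\dots,\delta s_{a+r})$ of\/ $V_0$. For $j\le b$, choose $\eta_j\in\ker L_E$ with $C\eta_j=w_j$. Then
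\begin{multline}\label{pair}
\frac{\detp L_E}{\Gram(\pi_Es_1,\dots,\pi_Es_a,\eta_1,\dots,\eta_b)}\\
=e^{\deg\QQ}\,\bigl|\det\bigl(P(w_i,w_j)\bigr)_{i,j>b}\bigr|\;\frac{\tau(\PP;s)}{\tau(\QQ\otimes K;v)}\,.
\end{multline}
\end{thm}

\begin{thm}\label{thm:sym}
Let $f$ be a harmonic map of finite uniton number from $M$ to a compact symmetric space, for instance any harmonic map from $S^2$. Then the complexified Jacobi operator $J_f$ is unitarily equivalent to $L_E$ for the pair constructed from its extended solution in \S\ref{sec:spheres}A. Hence $\detp J_f$ is given by \eqref{pair}. If $M=S^2$, the period factor is $1$ and both torsions are given explicitly by \eqref{torsion}.
\end{thm}

\section{Determinants from pairs of holomorphic subbundles}\label{sec:pairs}

A. \emph{Reduction to finite dimensions}

\medskip

Call an operator \emph{admissible} if it is self-adjoint and is the sum of a differential operator with principal symbol $|\xi|^2I$ and a smoothing operator of finite rank. We use two standard properties of the determinants of such operators, see \cite{BFK,KoVi}:
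\begin{enumerate}
\item[(D1)] $\eps^{-\dim\ker L}\det(L+\eps)\to\detp L$ as $\eps\downarrow0$;
\item[(D2)] if $L$ and $L+R$ are invertible and $R$ has finite rank, then $\det(L+R)=\det L\cdot|\det(I+L^{-1}R)|$.
\end{enumerate}

Fix a pair. Since $F$ and $Z$ are holomorphic and $\pa_z\Ga(F)\subset\Ga(Z)$, we have
\begin{equation}\label{vanish}
\pi_\PP\db=\pi_\QQ\pa=0\ \text{ on }\Ga(F),\qquad \pi_Z\pa=\pi_F\db=0\ \text{ on }\Ga(\QQ).
\end{equation}
A section of $\QQ$ killed by $\pa$ is a constant vector orthogonal to $Z$, and so is zero by fullness. Thus $\Delta_\QQ=\pa^*\pa$ is invertible on $\Ga(\QQ)$. Now $\pa\pa^*=\square_{\QQ\otimes K}$ on $\Om^{1,0}(\QQ)$, so
\begin{equation}\label{hodge}
\pa\Delta_\QQ^{-1}\pa^*=I-\Pi,\qquad \det\Delta_\QQ=\detp\square_{\QQ\otimes K}.
\end{equation}
The second fundamental form of $Z$ is $\theta\pi_E$. Hence the first Chern form of $\QQ$ is
\begin{equation}\label{chern}
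c_1(\QQ)=\frac1{4\pi}\tr(\theta^*\theta)\,\dd v .
\end{equation}

The next two lemmas are versions, for pairs, of \cite[Proposition 2.7 and Lemma 2.11]{CHX}.

\begin{lem}\label{lem:form}
For any smooth $f,f':M\to\C^N$,
\begin{align*}
(L_E\pi_Ef,\pi_Ef')&=(\pi_\PP\db f,\pi_\PP\db f')-(\pi_\QQ\pa f,\pi_\QQ\pa f')\\
&=(\pi_Z\pa f,\pi_Z\pa f')-(\pi_F\db f,\pi_F\db f').
\end{align*}
\end{lem}

\begin{proof}
The two expressions on the right agree because $(\pa f,\pa f')=(\db f,\db f')$. By \eqref{vanish}, the first does not see the $F$-components of $f$ and $f'$, and the second does not see their $\QQ$-components. So we may take $f,f'\in\Ga(E)$. Then $\db f$ has values in $Z$ and $\pa f$ has values in $F^\perp$, and the mean of the two expressions is the form \eqref{LE}.
\end{proof}

Define
$$
S=L_E+C^*C\ \text{ on }\Ga(E),\qquad T=\Delta_\QQ^{-1}\pa^*\theta:\Ga(E)\to\Ga(\QQ).
$$
For $x\in\Ga(E)$ and $y\in\Ga(\QQ)$, \eqref{hodge} gives the orthogonal decomposition $\delta(x+y)=Cx+\pa(y+Tx)$. So Lemma \ref{lem:form} yields
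\begin{equation}\label{square}
\|\db_\PP(x+y)\|^2=(Sx,x)+\|\pa(y+Tx)\|^2 .
\end{equation}
It follows that $S\ge0$, that $\pi_E$ maps $V_1$ isomorphically onto $\ker S$, and that $C\pi_E=\delta$ on $V_1$. Hence $C^*w\perp\ker S$ if and only if $w\in U$. We write $S^{-1}$ for the inverse of $S$ on $(\ker S)^\perp$, extended by zero.

\begin{lem}\label{lem:period}
For $w\in U$, the form $w^\sharp$ of Notation \ref{notn} exists and is unique. Further, $P$ is represented by the compression of $I-CS^{-1}C^*$ to $U$.
\end{lem}

\begin{proof}
By Stokes' theorem, $w+w^\sharp$ is closed if and only if $(\db f,w^\sharp)=(\pa f,w)$ for all $f:M\to\C^N$. Both sides vanish for $f\in\Ga(F)$. So the condition is that $(\db_\PP f,w^\sharp)=(\delta f,w)$ for all $f\in\Ga(\PP)$, which has at most one solution in $\db_\PP\Ga(\PP)$. Put $x=S^{-1}C^*w$ and $w^\sharp=\db_\PP(x-Tx)$. Polarizing \eqref{square}, we obtain
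$$
(\db_\PP f,w^\sharp)=(\pi_Ef,Sx)=(C\pi_Ef,w)=(\delta f,w),
$$
and $\|w^\sharp\|^2=(Sx,x)=(CS^{-1}C^*w,w)$.
\end{proof}

In finite dimensions, \eqref{square} would make the determinant of $\square_\PP$ the product of those of $S$ and $\Delta_\QQ$. Regularization produces one further factor.

\begin{prop}\label{prop:schur}
Let $s$ be a basis of\/ $V_1$ such that the $\pi_Es_i$ are orthonormal. Then
$$
\tau(\PP;s)=e^{-\deg\QQ}\,\detp S\,\det\Delta_\QQ .
$$
\end{prop}

We prove this in part B.

\medskip

\emph{Proof of Theorem \ref{thm:pair}.}
Let $C_0$ be the restriction of $C$ to $\ker S$, regarded as a map onto $\delta V_1$, and let $C_0^{-1}$ be its right inverse with values orthogonal to $\ker C_0$. Let $B:U\to\delta V_1$ be the off-diagonal block of $CS^{-1}C^*$. Regarding $P$ as an operator on $U$, we have $CS^{-1}C^*w=w-Pw+Bw$ for $w\in U$.

Suppose that $L_Ex=0$, and put $w=Cx$. Then $Sx=C^*w$, so $w\in U$ and $x-S^{-1}C^*w\in\ker S$. On applying $C$ and taking the $U$-component, we find that $Pw=0$. If $w=0$, then $x\in\ker C_0$; and clearly $\ker C_0\subset\ker L_E$. Conversely, for $w\in\ker P$, put
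\begin{equation}\label{eta}
\eta(w)=S^{-1}C^*w-C_0^{-1}Bw .
\end{equation}
Then $C\eta(w)=w$ and $S\eta(w)=C^*w$, so $L_E\eta(w)=0$. This proves \eqref{exact}. Note that $\eta(w)\perp\ker C_0$.

Next, the validity of \eqref{pair} does not depend on the choices made:
\begin{itemize}
\item A change of $s_1,\dots,s_a$ multiplies the Gram determinant on the left and $\Gram s$ by the same factor.
\item A change of the other $s_i$ multiplies $\Gram s$ and $\Gram v$ by the same factor.
\item A change of the $w_j$ is block triangular, with diagonal blocks $g'$ and $g''$, say. It multiplies the Gram determinant on the left by $|\det g'|^2$, the period factor by $|\det g''|^2$, and $\Gram v$ by $|\det g'\det g''|^{-2}$.
\item The remaining freedom in the $v_i$ and $\eta_j$ alters no determinant.
\end{itemize}
So we may take the $\pi_Es_i$ and the $w_j$ orthonormal, $v_j=w_j$ and $\eta_j=\eta(w_j)$. Then $\Gram v=\det(C_0C_0^*)$, and the period factor is the product $\detp P$ of the moduli of the non-zero eigenvalues of $P$.

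For small $\eps>0$, (D2) gives $\det(L_E+\eps)=\det(S+\eps)\,|\det K_\eps|$, where $K_\eps$ is the following operator on $V_0$:
\begin{align*}
K_\eps&=I-C(S+\eps)^{-1}C^*\\
&=-\eps^{-1}C_0C_0^*+I-CS^{-1}C^*+\eps\,CS^{-2}C^*+O(\eps^2).
\end{align*}
With respect to $V_0=\delta V_1\oplus U$, its first diagonal block is $-\eps^{-1}C_0C_0^*+O(1)$ and its off-diagonal block is $-B+O(\eps)$. The Schur complement on $U$ is therefore $P+\eps\,\Xi+O(\eps^2)$, where
$$
(\Xi w,w)=\|S^{-1}C^*w\|^2+\|C_0^{-1}Bw\|^2 .
$$
For $w\in\ker P$ this equals $\|\eta(w)\|^2$, by \eqref{eta}. Hence
$$
|\det K_\eps|\sim\eps^{\,b-r}\det(C_0C_0^*)\,\detp P\,\Gram(\eta_1,\dots,\eta_b)\qquad(\eps\downarrow0).
$$
Since $\dim\ker S=a+r$ and $\dim\ker L_E=a+b$, (D1) gives
$$
\detp L_E=\detp S\,\Gram v\;\detp P\,\Gram(\eta_1,\dots,\eta_b).
$$
Substituting for $\detp S$ from Proposition \ref{prop:schur} and using \eqref{hodge}, we obtain \eqref{pair}. \qed

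\bigskip

B. \emph{Calculation of the anomaly}

\medskip

\emph{Proof of Proposition \ref{prop:schur}.}
Let $R$ be the orthogonal projection of $\Ga(\PP)$ onto $\ker S\subset\Ga(E)$. On $\Ga(\PP)=\Ga(E)\oplus\Ga(\QQ)$, put $Y(x+y)=Tx$, so that $Y^2=0$. Let $\mathbf L_0=(S+R)\oplus\Delta_\QQ$ and
$$
\mathbf L_t=(I+tY)^*\,\mathbf L_0\,(I+tY)
=\begin{pmatrix}S+R+t^2\theta^*(I-\Pi)\theta&t\,\theta^*\pa\\ t\,\pa^*\theta&\Delta_\QQ\end{pmatrix}.
$$
These operators are admissible and positive definite. We have $\det\mathbf L_0=\detp S\det\Delta_\QQ$ and, by \eqref{square}, $\mathbf L_1=\square_\PP+R$.

Put $x_i=\pi_Es_i$. By (D2),
$$
\det(\mathbf L_1+\eps)=\det(\square_\PP+\eps)\,\det\bigl(\delta_{ij}+((\square_\PP+\eps)^{-1}x_i,x_j)\bigr).
$$
Letting $\eps\downarrow0$, we see that $\det\mathbf L_1$ is $\detp\square_\PP$ times the Gram determinant of the projections of the $x_i$ onto $V_1$. Since $(s_i,x_j)=\delta_{ij}$, these projections form the basis dual to $s$. Thus $\det\mathbf L_1=\tau(\PP;s)$, and it suffices to prove that
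\begin{equation}\label{derivative}
\frac{\dd}{\dd t}\log\det\mathbf L_t=-2t\deg\QQ .
\end{equation}

For the rest of the proof, $s$ denotes a complex variable. As $Y^2=0$, we have $\dot{\mathbf L}_t=Y^*\mathbf L_t+\mathbf L_tY$. So, for large real $s$,
\begin{equation}\label{zetadot}
\pa_t\,\zeta_{\mathbf L_t}(s)=-2s\,\mathrm{Re}\Tr(Y\mathbf L_t^{-s}).
\end{equation}
By \cite{See}, $\mathbf L_t^{-s}$ is a holomorphic family of classical pseudodifferential operators with principal symbol $|\xi|^{-2s}I$. Only its block $\Ga(\QQ)\to\Ga(E)$ contributes to \eqref{zetadot}.

Work in local frames adapted to $E\oplus\QQ$, and let $\sigma$ be the principal symbol of $\pa$, so that $\sigma\sigma^*=|\xi|^2$. The corresponding block of the symbol of $(\mathbf L_t-\mu)^{-1}$ has leading term $-t\,\theta^*\sigma\,(|\xi|^2-\mu)^{-2}$. By Cauchy's formula, the block of $\mathbf L_t^{-s}$ has order $-2s-1$ and leading symbol $-st\,|\xi|^{-2s-2}\theta^*\sigma$. This block vanishes at $s=0$, since $\mathbf L_t^0=I$. The operator $T$ has order $-1$ and leading symbol $|\xi|^{-2}\sigma^*\theta$. Hence
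$$
\Tr(Y\mathbf L_t^{-s})=s\Tr\mathbf B(s),
$$
where $\mathbf B(s)$ is a holomorphic family of order $-2-2s$ on $\Ga(\QQ)$ whose leading symbol has trace $-t\,|\xi|^{-2-2s}\tr(\theta^*\theta)$.

The trace of such a family has at most a simple pole at $s=0$, which comes from integrating the leading symbol over $|\xi|\ge1$, see \cite[\S3]{KoVi}. Now
$$
(2\pi)^{-2}\int_{|\xi|\ge1}|\xi|^{-2-2s}\,\dd^2\xi=\frac1{4\pi s}\,.
$$
So $\Tr(Y\mathbf L_t^{-s})$ is regular at $s=0$, and by \eqref{chern} its value there is $-t\deg\QQ$. Differentiating \eqref{zetadot} at $s=0$ gives \eqref{derivative}. \qed

\section{The determinant of an arbitrary harmonic $2$-sphere}\label{sec:spheres}

A. \emph{Pairs from extended solutions}

\medskip

Let $\phi:M\to\U(n)$ be of finite uniton number. By \cite[Theorems 13.2 and 13.3]{Uhl}, see also \cite[Proposition 3.6]{FSW}, it has a unique polynomial extended solution $\Phi$ \emph{of type one}. This means that the images of $\Phi|_{\la=0}$ at the points of $M$ together span $\C^n$. If $\Phi$ has degree $r$, then $W\supset\la^r\HH_+$. Put
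\begin{equation}\label{thepair}
\C^N=\HH_+/\la^{r+1}\HH_+,\qquad Z=W/\la^{r+1}\HH_+,\qquad F=\la W/\la^{r+1}\HH_+,
\end{equation}
identifying $\C^N$ with the polynomials of degree at most $r$. The span of the fibres of $W$ is invariant under $\la$, contains $\la^r\HH_+$ and maps onto $\HH_+/\la\HH_+$, so it is $\HH_+$. Thus \eqref{thepair} is a pair, with $E=\Phi\C^n$ and $\QQ=\HH_+/W$. For $\xi:M\to\C^n$, \eqref{ext} gives
\begin{equation}\label{dPhi}
\dd(\Phi\xi)=\Phi D\xi-\la^{-1}\Phi A_z\xi\,\dd z-\la\Phi A_\zbar\xi\,\dd\zbar .
\end{equation}
The three terms have values in $E$, $\QQ$ and $F$, respectively. Hence \emph{$\xi\mapsto\Phi\xi$ is a unitary equivalence of $L_\phi$ with $L_E$}, and \eqref{chern} becomes
\begin{equation}\label{energy}
c_1(\QQ)=\frac1{16\pi}|\dd\phi|^2\,\dd v .
\end{equation}

\emph{Proof of Theorem \ref{thm:sym}.}
We use the following standard facts, see \cite[Chapters 1 and 8]{BuRa}. Let $\g$ be the Lie algebra of Killing fields of the target, and let $\g=\mathfrak k_y\oplus\mathfrak p_y$ be its Cartan decomposition at a point $y$. There is an invariant inner product on $\g$ for which each $\mathfrak p_y$ is isometric to the tangent space at $y$. The Levi-Civita connection is then the projection of $\dd$, and the curvature is $R(X,X')X''=-[[X,X'],X'']$. The map which sends $y$ to the reflection in $\mathfrak p_y$ is totally geodesic.

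Let $\psi\subset M\times\g^\C$ be the pull-back of $\mathfrak p^\C$ by $f$. Then $\phi=\pi_\psi-\pi_\psi^\perp$ is harmonic into $\U(\g^\C)$, and $f$ is said to be of finite uniton number when $\phi$ is. For $\xi\in\Ga(\psi)$ we have $D\xi=\pi_\psi\dd\xi$ and $|A\xi|=|\pi_\psi^\perp\dd\xi|=|[\dd f,\xi]|$. So \eqref{Lphi} restricts on $\Ga(\psi)$ to the second variation of the energy at $f$.

Since $\phi$ has values in a Grassmannian, its type one extended solution satisfies $\Phi_\la=Q_0\Phi_{-\la}\phi$ for a constant unitary involution $Q_0$, see \cite[\S15]{Uhl} or \cite[Lemma 4.6]{FSW}. Define a unitary involution of $\HH_+$ by $(\nu h)(\la)=Q_0h(-\la)$. It preserves $W$, $\la W$ and $\la^{r+1}\HH_+$, and $\nu(\Phi\xi)=\Phi\phi\xi$ for $\xi\in\g^\C$. The $+1$-eigenspaces of $\nu$ in \eqref{thepair} therefore form a pair with $E=\Phi\psi$; fullness is inherited on applying $\frac12(I+\nu)$. By \eqref{dPhi}, $\Phi$ carries $J_f$ to $L_E$.

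Finally, let $M=S^2$. For any pair, $\PP$ and $\QQ$ are generated by their holomorphic sections, and $H^0(\QQ^*)=0$ by fullness. So $\PP$ is a sum of line bundles of degree at least $0$, and $\QQ$ is a sum of line bundles of degree at least $1$. Thus Lemma \ref{lem:torsion} below applies to $\PP$ and to $\QQ\otimes K$. \qed

\bigskip

B. \emph{Torsions on the sphere}

\medskip

Let $\EE\cong\bigoplus_i\OO(a_i)$ be a Hermitian holomorphic bundle on $S^2$ with all $a_i\ge-1$. Choose a holomorphic frame $(g_i)$ over $\C$ such that $(z^{a_i}g_i)$ is a frame near $\infty$, and let $h$ be the matrix of the metric in the frame $(g_i)$. We call $(z^jg_i:0\le j\le a_i)$ the \emph{monomial basis} of $H^0(\EE)$, and write $\tau(\EE)$ for the torsion normalized by it. Put
$$
h_0=\mathrm{diag}\bigl((1+|z|^2)^{-a_i}\bigr),\qquad \tau_a=\frac{e^{(a+1)^2/2-4\zeta'(-1)}}{(4\pi)^{a+1}}\,.
$$
The following lemma is known \cite{Qui,BGS}; we include a proof in order to fix the constants.

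\begin{lem}\label{lem:torsion}
Let $h_t$ be a smooth path of metrics from $h_0$ to $h_1=h$, for instance $(1-t)h_0+th$, and let $R_t$ be the Chern curvature of $h_t$. Then
\begin{equation}\label{torsion}
\log\tau(\EE)=\sum_i\log\tau_{a_i}-\int_0^1\!\dd t\int_{S^2}\tr\Bigl(h_t^{-1}\dot h_t\Bigl(\frac{i}{2\pi}R_t+\frac{\dd v}{4\pi}\Bigr)\Bigr).
\end{equation}
\end{lem}

\begin{proof}
With $\alpha=h_t^{-1}\dot h_t$ we have $\dot\square=-\alpha\,\db^*\db+\db^*\alpha\,\db$. The logarithmic derivative of the Gram determinant is the trace of $\alpha$ compressed to $H^0(\EE)$, and $H^1(\EE)=0$. So the derivative of $\log\tau$ is minus the constant term of $\Tr(\alpha e^{-\eps\db^*\db})-\Tr(\alpha e^{-\eps\db\db^*})$ as $\eps\downarrow0$. By the local index theorem, that term is the inner integral in \eqref{torsion}.

It remains to treat $\OO(a)$ with the metric $h_0$. Put $b=a+1$. The non-zero eigenvalues of $\square$ are $l(l+b)$, $l\ge1$, with multiplicity $2l+b$. Write
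$$
\bigl(l(l+b)\bigr)^{-s}=\tfrac12l^{-2s}+\tfrac12(l+b)^{-2s}-\tfrac12\bigl(l^{-s}-(l+b)^{-s}\bigr)^2 .
$$
The first two terms contribute $2\zeta(2s-1)-\frac12\sum_{l\le b}(2l-b)l^{-2s}$ to $\zeta_\square(s)$. The third contributes $-s^2b^2\zeta(1+2s)+O(s^2)$. Hence
\begin{equation}\label{zeta-a}
\detp\square_{\OO(a)}=e^{b^2/2-4\zeta'(-1)}\prod_{l=1}^b l^{\,b-2l}.
\end{equation}
The monomials are orthogonal, with $\|z^j\|^2=4\pi\,j!(a-j)!/b!$. Their Gram determinant is $(4\pi)^b\prod_{l\le b}l^{\,b-2l}$, so the torsion is $\tau_a$.
\end{proof}

\begin{lem}\label{lem:ratio}
Let $\QQ$ have rank $m$, with all $a_i\ge1$. The frame $(g_i)$ can be chosen so that the vectors $\hat g_i=(z^{a_i}g_i)(\infty)$ are orthonormal. Then, using the frame $(g_i\,\dd z)$ for $\QQ\otimes K$,
$$
\frac{\tau(\QQ)}{\tau(\QQ\otimes K)}=(4\pi)^{-2m}\exp\Bigl(2\int_{S^2}\log(1+|z|^2)\,c_1(\QQ)\Bigr).
$$
\end{lem}

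\begin{proof}
We may add a multiple of $z^{a_j-a_i}g_j$ to $g_i$ whenever $a_j\ge a_i$ and $j\ne i$. So the first assertion follows from the Gram--Schmidt process, applied in order of decreasing degree.

Let a bar denote the mean value over $S^2$, and put $\Lambda=\log(1+|z|^2)$ and $k=\sum a_i$. Then $\bar\Lambda=1$ and $\Delta\Lambda=4\pi\delta_\infty-1$. Tensoring with $K$ subtracts $\dd v/2\pi$ from $\frac i{2\pi}R_t$, and $\tau_a/\tau_{a-2}=e^{2a}/(4\pi)^2$. Since $\overline{\log\det h_0}=-k$, formula \eqref{torsion} gives
$$
\tau(\QQ)/\tau(\QQ\otimes K)=(4\pi)^{-2m}\exp\bigl(-2\,\overline{\log\det h}\bigr).
$$
The function $\chi=\log\det h+k\Lambda$ is smooth on $S^2$ and vanishes at $\infty$, and $c_1(\QQ)=(k+\Delta\chi)\,\dd v/4\pi$. Therefore $\int\Lambda\,c_1(\QQ)=k-\bar\chi=-\overline{\log\det h}$.
\end{proof}

\bigskip

C. \emph{The formula for $\U(n)$}

\medskip

Let $\phi:S^2\to\U(n)$ be harmonic, let $\Phi$ be of type one, and take the pair \eqref{thepair}. Let $V'\subset V$ consist of the sections which vanish at least twice at $\infty$. Then $V_0=V'\dd z$ and $\ga V\subset V'$.

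\begin{lem}\label{lem:cauchy}
For $\ell\in V^*$, the function $\eta_\ell$ extends smoothly to $S^2$ with $\eta_\ell(\infty)=0$, and
$$
(u\,\dd z,\ C\Phi\eta_\ell)=-\ell(u)\qquad(u\in V').
$$
If $\ell\circ\ga=0$, then $L_\phi\eta_\ell=0$.
\end{lem}

\begin{proof}
Choose $y\in\Ga(\QQ)$, with compact support in $\C$, such that $\ell(u)=4\int\langle u,y\rangle\,\dd^2z$ for all $u\in V$. Define $f:S^2\to\C^N$ by
$$
f(w)=\frac1\pi\int_\C\frac{y(z)}{\bar z-\bar w}\,\dd^2z .
$$
Then $f$ is smooth, $f(\infty)=0$, $\pa f=-y\,\dd z$, and
\begin{equation}\label{pairing}
\langle b,f(w)\rangle=\frac1{4\pi}\,\ell\Bigl(\frac{[b]}{z-w}\Bigr)\qquad(b\in W_w).
\end{equation}
So $\pi_Ef=\Phi\eta_\ell$. Since $\pi_\QQ\pa f=\theta\pi_Ef+\pa\pi_\QQ f$, we have $C\pi_Ef=-\Pi(y\,\dd z)$. This gives the first assertions.

Now let $b(w)=\la b_0(w)$ be a local holomorphic section of $\la W$. Differentiate \eqref{pairing} with respect to $w$, and subtract \eqref{pairing} for the vector $b'(w)\in W_w$. We obtain
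$$
4\pi\langle b,\pa_{\bar w}f\rangle=\ell\Bigl(\frac{[b]}{(z-w)^2}\Bigr)=-\ell\circ\ga\Bigl(\frac{[b_0]}{z-w}\Bigr).
$$
Thus $\pi_F\db f=0$ if $\ell\circ\ga=0$. Since also $\pi_Z\pa f=0$, the second expression in Lemma \ref{lem:form} shows that $L_E\pi_Ef=0$.
\end{proof}

\emph{Proof of Theorem \ref{thm:main}.}
We first remove the choices. A holomorphic section of $\la^{-j}\HH_+/W$ which vanishes at $\infty$ has zero image in the trivial bundle $\la^{-j}\HH_+/\HH_+$. So $V$ may equally be defined using $\HH/W$. Two polynomial extended solutions for $\phi$ differ on the left by a Laurent polynomial loop independent of $z$. This loop identifies their spaces $V$, compatibly with $\ga$ and with \eqref{fields}. We may thus take $\Phi$ to be of type one.

The right-hand side of \eqref{main} is also independent of the bases. Indeed, a change of $u_1,\dots,u_\kappa$, or of $v_1,\dots,v_\kappa$, multiplies $|\det(v/u)|^2$ and $\Gram\mathcal B$ by reciprocal factors, and a change of the other $u_j$ alters neither.

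Choose a frame for $\QQ$ as in Lemma \ref{lem:ratio}. The monomials $z^jg_i$ with $j<a_i$ form a basis $\mathbf m$ of $V$, and those with $j<a_i-1$ form a basis of $V'$. By \eqref{energy}, $\dim V=\deg\QQ=k$. Since $\ga V\subset V'$, we may take $v_i=z^{a_i-1}g_i$ for $i\le m$, and $v_j\in V'$ for $j>m$. For $i\le m$ we then have $\ell_i(u)=\langle(zu)(\infty),\hat g_i\rangle$, and so
\begin{equation}\label{ghat}
\pi_E\hat g_i=4\pi\,\Phi\eta_{\ell_i}\qquad(i\le m),
\end{equation}
where $\hat g_i\in\QQ_\infty\subset\C^N$ is regarded as a constant vector.

The essential point is that multiplication by $\la$ is an isometry. Hence
$$
\PP=\HH_+/\la W=\C^n\oplus\la\QQ\cong\C^n\oplus\QQ
$$
as Hermitian holomorphic bundles, and $\tau(\PP)=\tau_0^{\,n}\,\tau(\QQ)$ for the monomial bases.

We now apply Theorem \ref{thm:pair}. The vectors $\Phi(\infty)c_1,\dots,\Phi(\infty)c_n$, $\hat g_1,\dots,\hat g_m$ form an orthonormal basis of $\PP_\infty=E_\infty\oplus\QQ_\infty$. Let $s$ consist of the sections of $\PP$ defined by these constant vectors, followed by $\la u_1,\dots,\la u_k$. This is a basis of $V_1$. As $\delta$ kills constant vectors and $\delta(\la u)=\ga u\,\dd z$, its first $n+m+\kappa$ members span $\ker\delta|_{V_1}$. For $V_0$ we take the basis $v'=(v_j\,\dd z)_{j>m}$.

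The monomials of $V_1$ which do not lie in $\la V$ also take orthonormal values at $\infty$. So the determinants of $s$ and $v'$ with respect to the monomial bases have moduli $|\det(u/\mathbf m)|$ and $|\det(v/\mathbf m)|$, respectively. Lemma \ref{lem:ratio} and \eqref{energy} give
\begin{equation}\label{quot}
\frac{\tau(\PP;s)}{\tau(\QQ\otimes K;v')}=\tau_0^{\,n}\,(4\pi)^{-2m}\,e^{\mathcal A(\phi)}\,|\det(v/u)|^2 .
\end{equation}

Since $P=0$, Lemma \ref{lem:cauchy} shows that the sections $-\Phi\eta_{\ell_j}$ \ $(m<j\le\kappa)$ can serve as the $\eta_j$ of Theorem \ref{thm:pair}. Also $\pi_E(\la u)=\Phi\xi_u$. In view of \eqref{ghat}, that theorem provides the following basis of $\ker L_\phi$:
$$
\tilde c_1,\dots,\tilde c_n;\qquad 4\pi\eta_{\ell_i}\ (i\le m);\qquad \xi_{u_j}\ (j\le\kappa);\qquad -\eta_{\ell_j}\ (m<j\le\kappa).
$$
Here $\tilde c_i=\Phi^{-1}\pi_E\Phi(\infty)c_i$ has the value $c_i$ at $\infty$, and all the other members vanish there.

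The harmonic map equation $\dd^*A=0$ and an integration by parts give $L_\phi=(D+A)^*(D-A)=(D+A)^*\dd$, so the constants $c_i$ lie in $\ker L_\phi$. Thus $c_i-\tilde c_i$ is a combination of the $\xi_{u_j}$ and the $\eta_{\ell_j}$. It follows that $\mathcal B$ is a basis, and that the basis displayed above has Gram determinant $(4\pi)^{2m}\Gram\mathcal B$. Substituting this and \eqref{quot} into \eqref{pair} gives \eqref{main}. \qed

\section{The one-loop measure}\label{sec:measure}

A. \emph{Harmonic maps into Lie groups}

\medskip

Let $G$ be a compact connected semisimple Lie group of dimension $n$ with a bi-invariant metric. Let $f:S^2\to G$ be harmonic with $f(\infty)=1$, and put $\phi=\Ad f$, using an orthonormal basis $c_1,\dots,c_n$ of $\g$. Normalize the extended solution by $\Phi(\infty)=I$. It is then a Laurent polynomial with values in $\Ad G$ for $|\la|=1$. As we saw in \S\ref{sec:spheres}C, Theorem \ref{thm:main} applies to it, with $V$ defined using $\HH/W$.

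For $h,h'\in\HH$, let $\{h,h'\}$ be the coefficient of $\la^{-1}$ in the complex bilinear product $h\cdot h'$. This form is preserved by $\Phi$, so each fibre of $W$ is its own annihilator. Represent elements of $V$ by smooth $\HH$-valued functions, of bounded degree in $\la^{\pm1}$, which vanish at $\infty$, and put
$$
\omega(u,u')=4\int_\C\{u,\pa_\zbar u'\}\,\dd^2z\,,\qquad \beta(u,u')=\omega(\ga u,u').
$$

\begin{lem}\label{lem:omega}
The form $\omega$ is a well-defined symplectic form on $V$, and $\beta$ is symmetric with kernel\/ $\ker\ga$. If $\ell=\omega(\cdot,u)$, then $\eta_\ell=-\overline{\xi_u}$.
\end{lem}

\begin{proof}
Since $\pa_\zbar u'$ has values in $W$, the integrand depends only on the class of $u$ modulo $W$. By Stokes' theorem $\omega$ is skew, and so it is well defined. Again by Stokes' theorem, $\beta(u,u')=4\int\{\la\pa_zu,\pa_\zbar u'\}\,\dd^2z$ is symmetric. For $b\in W_w$, the Cauchy--Pompeiu formula gives
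$$
\omega\Bigl(\frac{[b]}{z-w},\,u\Bigr)=4\int_\C\frac{\{b,\pa_\zbar u\}}{z-w}\,\dd^2z=-4\pi\{b,u(w)\}.
$$
So $\omega$ is non-degenerate, and $\ker\beta=\ker\ga$. For $b=\Phi(w)a$, the right-hand side is $-4\pi\langle a,\overline{\xi_u(w)}\rangle$, which gives the last assertion.
\end{proof}

For a basis $u_1,\dots,u_k$ as in Theorem \ref{thm:main}, put
$$
\Theta(u_1,\dots,u_\kappa)=\frac{\det\bigl(\omega(u_i,u_j)\bigr)_{1\le i,j\le k}}{\det\bigl(\beta(u_i,u_j)\bigr)_{i,j>\kappa}}\,.
$$
This does not depend on $u_{\kappa+1},\dots,u_k$, and it defines a non-zero element $\Theta$ of $\bigl(\bigwedge^\kappa(\ker\ga)^*\bigr)^{\otimes2}$.

Consider a smooth family of such maps $f_t$, with $t$ in a complex manifold $\mathcal M$ and with the $\Phi_t$ of bounded degree. Call the family \emph{holomorphic} if $\Phi^{-1}\pa_{\bar t}\Phi$ contains no negative powers of $\la$, i.e., if $W$ depends holomorphically on $t$. Call it \emph{complete} if each real Jacobi field along $f_t$ which vanishes at $\infty$ is the derivative of the family in exactly one direction. In that case the tangent spaces of the family $(g,t)\mapsto f_tg$ \ $(g\in G)$ are the kernels of the Jacobi operators. The \emph{one-loop measure} on $G\times\mathcal M$ is then the volume element of the $L^2$ metric divided by $(\detp J_f)^{1/2}$.

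\begin{thm}\label{thm:measure}
For every harmonic map $f:S^2\to G$ with $f(\infty)=1$,
\begin{equation}\label{Gformula}
\detp J_f=\tau_0^{\,n}\,e^{\,k+\mathcal A(\phi)}\;\frac{\Gram\bigl(c_1,\dots,c_n,\xi_{u_1},\dots,\xi_{u_\kappa},\overline{\xi_{u_1}},\dots,\overline{\xi_{u_\kappa}}\bigr)}{|\Theta(u_1,\dots,u_\kappa)|^2}\,.
\end{equation}
For a complete holomorphic family, $\Theta$ defines a nowhere zero holomorphic section of $K_{\mathcal M}^{\otimes2}$, and the one-loop measure is
$$
8^\kappa\,\tau_0^{-n/2}\,e^{-(k+\mathcal A(\phi))/2}\;|\Theta|\;\dd\mathrm{vol}_G .
$$
Here $|(\dd t_1\wedge\dots\wedge\dd t_\kappa)^{\otimes2}|$ means $\dd^2t_1\cdots\dd^2t_\kappa$.
\end{thm}

\begin{proof}
Choose $v_1,\dots,v_\kappa$ with $\omega(v_i,u_j)=\delta_{ij}$ for $i,j\le\kappa$. For $i>\kappa\ge j$ we have $\omega(v_i,u_j)=\beta(u_i,u_j)=0$. So $\ell_j=\omega(\cdot,u_j)$ for $j\le\kappa$, and the matrix $\bigl(\omega(v_i,u_j)\bigr)$ is block triangular with diagonal blocks $I$ and $\bigl(\beta(u_i,u_j)\bigr)_{i,j>\kappa}$. Hence $\det(v/u)=1/\Theta(u_1,\dots,u_\kappa)$, and \eqref{Gformula} follows from \eqref{main} and Lemma \ref{lem:omega}.

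Let a dot denote the derivative along $X+\bar X$, where $X\in T^{1,0}\mathcal M$, and identify $\mathrm{ad}\,\g^\C$ with $\g^\C$. Let $u(X)$ be the class of $\dot\Phi\Phi^{-1}$ in $\HH/W$. Differentiating \eqref{ext} shows that $u(X)\in\ker\ga$. As the family is holomorphic, $u(X)$ is also the class of $(\pa_X\Phi)\Phi^{-1}$. So it is complex linear in $X$, and it is holomorphic in $t$ when $X$ is a holomorphic vector field.

The loop $\Phi^{-1}\dot\Phi$ is real and vanishes at $\la=1$. It therefore equals $\sum_{j<0}h_j(\la^j-1)$ plus the conjugate sum, where the $h_j$ are the coefficients of the negative powers of $\la$ in $\Phi^{-1}u(X)$. Putting $\la=-1$, we obtain
$$
f^{-1}\dot f=\xi_{\tilde u}+\overline{\xi_{\tilde u}}\,,\qquad \tilde u=-2(1+\la^2+\la^4+\cdots)\,u(X).
$$
Multiplication by $\la$ is a nilpotent operator on $V$ which commutes with $\ga$. So $u\mapsto\tilde u$ is an automorphism of $\ker\ga$ with determinant $(-2)^\kappa$, and completeness says that $X\mapsto u(X)$ is an isomorphism of $T^{1,0}\mathcal M$ with $\ker\ga$.

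The spaces $V$ form a holomorphic bundle over $\mathcal M$, because $H^1(\QQ\otimes\OO(-1))=0$, and $\ga$ is a holomorphic endomorphism of it with constant rank. The form $\omega$ is also holomorphic: for holomorphic sections $u,u'$ of this bundle, Stokes' theorem gives
$$
\pa_{\bar t}\,\omega(u,u')=4\int_\C\bigl(\{\pa_{\bar t}u,\pa_\zbar u'\}-\{\pa_\zbar u,\pa_{\bar t}u'\}\bigr)\dd^2z=0,
$$
since all four derivatives have values in $W$. Hence $\Theta$ is holomorphic.

Finally, we apply \eqref{Gformula} to the basis $\tilde u(\pa/\pa t_j)$ of $\ker\ga$. On this basis $|\Theta|$ is $4^\kappa$ times its value on the $u(\pa/\pa t_j)$. Passing from each pair $\xi,\bar\xi$ to the real fields $\xi+\bar\xi$, $i(\xi-\bar\xi)$ multiplies the square root of the Gram determinant by $2^\kappa$. Together these give the factor $8^\kappa$.
\end{proof}

\begin{rem}
The space $V$ is the tangent space at $\Phi$ to the manifold of based holomorphic maps from $S^2$ to the loop group of $G$. For classical $G$, M.~F.\ Atiyah \cite{Ati} identified that manifold with a moduli space of framed instantons on $\mathbb R^4$. Up to a constant, $|\Theta|$ is the density which the Gaussian $e^{i\,\mathrm{Re}\,\beta}$ and the volume element $|\omega^{k/2}|^2$ on $V$ induce on $\ker\beta$. Thus, apart from constants and the factor $e^{-\mathcal A/2}$, the Gaussian integral over all fluctuations of a harmonic sphere reduces to one over the finite-dimensional space $V$.
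\end{rem}

\bigskip

B. \emph{Rational maps}

\medskip

\emph{Proof of \eqref{rational}.}
Identify $\C^3$ with the quadratic forms $c=\alpha_0x^2+\sqrt2\alpha_1xy+\alpha_2y^2$, with the $\mathrm{SU}(2)$-invariant norm $|c|^2=\sum|\alpha_i|^2$. Let $Z_z$ and $F_z$ consist of the forms with a zero and a double zero, respectively, at $(p(z),q(z))$. This is a pair. Up to an isometry of $\mathbb R^3$, the bundle $E$ is spanned by the real unit vector $X$, so that $L_E=\Delta-|\dd X|^2$.

Let $\LL$ be $\OO(d)$ with the metric $(|p|^2+|q|^2)^{-1}$. The map $c\mapsto c(p,q)$ is an isometry $\QQ\cong\LL^2$. The map $c\mapsto(y_1,y_2)=\frac12(c_x,c_y)(p,q)$ is a holomorphic isomorphism $\PP\cong\LL\oplus\LL$, under which
$$
\delta(y_1,y_2)=(py_1'-p'y_1+qy_2'-q'y_2)\,\dd z=\dd\Wr_{(p,q)}(-y_2,y_1)\,\dd z .
$$
In the variables $(-y_2,y_1)$, the orthonormal constant forms $x^2$, $y^2$, $\sqrt2xy$ give the sections $(0,p)$, $-(q,0)$, $-(p,-q)/\sqrt2$. If $\Jac\ne0$, then $\delta V_1=V_0$ and these three sections span $\ker\delta|_{V_1}$. Applying Theorem \ref{thm:pair} with the basis of Example \ref{exm:rational}, we find
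\begin{equation}\label{rat1}
\detp L_E=2\,e^{2d}\,|\Jac|^2\,\Gram(X_1,X_2,X_3)\,\frac{\tau(\PP)}{\tau(\LL^2\otimes K)}\,.
\end{equation}

Let $h_t$ be the metric on $\LL\oplus\LL$ obtained from the product metric by multiplying it by $t$ on the holomorphic line subbundle $E=\{py_1+qy_2=0\}$, which has degree $0$. Evaluating at $(p,q)=(1,0)$ and using $\mathrm{SU}(2)$-invariance, we see that the metric of $\PP$ is $h_2$. The squared norm of the second fundamental form of $E$ is proportional to $t$. Hence so is $\int\tr(\pi_E\frac i{2\pi}R_t)$, and its value at $t=1$ is $d$. Since $h_t^{-1}\dot h_t=\pi_E/t$, Lemma \ref{lem:torsion} gives
\begin{equation}\label{rat2}
\tau(\PP)=\tau(\LL)^2\exp\Bigl(-\int_1^2\frac{td+1}t\,\dd t\Bigr)=\tfrac12e^{-d}\,\tau(\LL)^2 .
\end{equation}

Put $\chi=\log(|p|^2+|q|^2)-d\Lambda$ and $\mathcal D=\overline{\chi\Delta\chi}$, with $\Lambda$ and the bar as in the proof of Lemma \ref{lem:ratio}. By Lemma \ref{lem:torsion} again, with $a=jd-2i\ge-1$,
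\begin{equation}\label{rat3}
\log\tau(\LL^j\otimes K^i)=\log\tau_a+j(a+1)\bar\chi-\tfrac12j^2\mathcal D .
\end{equation}
We claim that
\begin{equation}\label{rat4}
\mathcal D=2d\bar\chi+d^2-d-\log|\Res|^2 .
\end{equation}
By continuity, we may assume that $q=q_d\prod_{j=1}^d(z-z_j)$ with $q_d\neq0$. The function $\vartheta=\log|q|^2-d\Lambda$ satisfies
$$
\Delta\vartheta=d-4\pi\sum_j\delta_{z_j}\,,\qquad \bar\vartheta=\log|q_d|^2+\sum_j\Lambda(z_j)-d .
$$
Since $c_1(\LL)=(d-\Delta\chi)\,\dd v/4\pi$, we have $\int\chi\,c_1(\LL)=d\bar\chi-\mathcal D$ and
$$
\int\vartheta\,c_1(\LL)=d\bar\vartheta-d\bar\chi+\sum_j\chi(z_j)=\log|\Res|^2-d^2-d\bar\chi .
$$
On the other hand, $\chi-\vartheta$ and $c_1(\LL)$ are the pull-backs of $\Lambda$ and $\dd v/4\pi$ by $p/q$, so $\int(\chi-\vartheta)\,c_1(\LL)=d$. This proves \eqref{rat4}.

Now $\tau_d^2/\tau_{2d-2}=e^{4d-d^2}(4\pi)^{-3}\detp\Delta$. Combining \eqref{rat1}--\eqref{rat4}, we obtain
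$$
\detp L_E=\detp\Delta\;|\Jac/\Res|^2\;(4\pi)^{-3}\Gram(X_1,X_2,X_3)\;e^{4d+4\bar\chi},
$$
which is \eqref{rational}. \qed

\medskip

The tangential part of the Jacobi operator of $X:S^2\to S^3$ is $\square_{\LL^2}$. For this, \eqref{rat3} and \eqref{rat4} give $\tau(\LL^2)=\tau_{2d}\,e^{2\bar\chi+2d-2d^2}|\Res|^4$, which is the origin of the Coulomb gas of \cite{FFS,BeLu}. Formula \eqref{rational} supplies the additional interaction in the $\mathrm{SU}(2)$ chiral model. It contributes the factor $|\Res/\Jac|$ to the one-loop measure, and this factor is singular exactly where the Wronski map ramifies.

\end{document}
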